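\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Stability for the inertial Kuramoto-Sakaguchi equation]{A short proof of global stability for the Kuramoto-Sakaguchi equation with inertia and strong noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Ha, Xiao and Zhang on the Kuramoto-Sakaguchi equation with inertia: under strong noise, Sobolev perturbations of any size of the phase-homogeneous state exist globally and decay exponentially. We write the Sobolev norm in terms of the vector fields $\partial_\theta$ and $\partial_\theta+m^{-1}\partial_\omega$, where $m$ is the inertia. The kinetic Fokker-Planck operator is coercive in this norm, so one energy estimate treats all orders at once. No macro-micro decomposition, moment equations or hierarchy of constants is needed. The noise threshold and the decay rate are explicit, and they depend neither on the Sobolev index nor on the distribution of natural frequencies.
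\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Weak coupling can lock a large population of oscillators to a common rhythm, while noise tends to spread their phases uniformly. A standard model for this competition is the stochastic Kuramoto system with inertia \cite{ABPRS}:
\[
d\theta^i_t=\omega^i_t\,dt,\qquad
m\,d\omega^i_t=\Big[-\omega^i_t+\nu^i+\frac{\kappa}{N}\sum_{j=1}^N\sin(\theta^j_t-\theta^i_t)\Big]dt+\sqrt{2\sigma}\,dB^i_t .
\]
Here $m>0$ is the inertia, $\kappa\ge0$ is the coupling, $\sigma>0$ is the noise strength, and the natural frequencies $\nu^i$ are drawn from a probability density $g$. For the noiseless system, see \cite{TLO} on hysteresis and \cite{CHM} on synchronization. The diffusion limit of the kinetic model is studied in \cite{FK,HSZ}.

In the mean-field limit, the density $F(\theta,\omega,\nu,t)$ on $\T\times\R^2$, with $\T=\R/2\pi\mathbb Z$, solves
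\begin{equation}\label{eq:F}
\begin{aligned}
&\partial_tF+\omega\partial_\theta F+\frac1m\partial_\omega\big[(-\omega+\nu+\kappa S_z)F\big]=\frac{\sigma}{m^2}\partial_\omega^2F,\\
&S_z:=\operatorname{Im}(ze^{-\ii\theta}),\qquad z(t)=\int_{\T\times\R^2}e^{\ii\theta}F\,d\theta d\omega d\nu ,
\end{aligned}
\end{equation}
and its initial value satisfies
\begin{equation}\label{eq:ini}
F^{in}\ge0,\qquad \int_{\T\times\R}F^{in}\,d\theta d\omega=g(\nu).
\end{equation}
The phase-homogeneous stationary solution is $M=\phi^2g$, where
\[
\phi:=\Big(\frac1{2\pi}\sqrt{\frac{m}{2\pi\sigma}}\Big)^{1/2}e^{-v^2/4},\qquad v:=\sqrt{\frac m\sigma}\,(\omega-\nu).
\]
Write $\partial_v:=\sqrt{\sigma/m}\,\partial_\omega$, and set
\[
A:=\partial_v+\frac v2,\qquad A^*:=-\partial_v+\frac v2,\qquad L:=m\omega\partial_\theta+A^*A,\qquad
\eps:=\kappa\sqrt{\frac m\sigma},\qquad \delta:=\frac1{\sqrt{m\sigma}} .
\]
The perturbation $f$ defined by $F=M+\sqrt Mf$ then solves (see Section \ref{sec:2})
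\begin{equation}\label{eq:f}
m\partial_tf+Lf=\eps A^*\big(S_z(\sqrt M+f)\big),\qquad z(t)=\int e^{\ii\theta}\sqrt Mf(t),\qquad f(0)=f^{in}.
\end{equation}

Choi, Ha, Xiao and Zhang \cite[Theorem 1.1]{CHXZ} obtained global existence, uniqueness and exponential decay for \eqref{eq:f} in Sobolev spaces of order $s\ge1$. Their data may be of any size, and they assume, for a sufficiently large $C$, that
\begin{equation}\label{eq:old}
\sigma\ge C\max\Big\{m\kappa^2,\ \kappa,\ \frac1m,\ m\int_\R(1+\nu^2)g\,d\nu\Big\}.
\end{equation}
The difficulty is that $L$ dissipates only in $\omega$. They address it with a macro-micro decomposition, equations for two moments, estimates for commutators with the macroscopic projection, and an induction on $s$. The closest later work is that of Filbet and Kang \cite{FK}, who gave a simpler proof of decay in a weighted $L^2$ norm under a different condition on the parameters. Their argument follows \cite{DMS} and uses moment equations together with an auxiliary Poisson problem. It does not give decay of derivatives, and it refers to \cite{CHXZ,HSZ} for existence.

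Our proof rests on the identity
\begin{equation}\label{eq:key}
[Y,L]=Y+\delta A^*,\qquad\text{where}\quad Y:=\partial_\theta+\frac1m\partial_\omega .
\end{equation}
It says that each $Y$-derivative is damped, up to an error which is small when the noise is strong. Moreover, $Y$ and $A$ together control $\partial_\theta$. We therefore equip the space $\cH^s:=L^2(\R_\nu;H^s(\T\times\R))$ with the norm
\begin{equation}\label{eq:norm}
\|u\|_s^2:=\sum_{i+j\le s}\|u_{ij}\|_{L^2}^2,\qquad u_{ij}:=\frac{\partial_\theta^iY^ju}{i!\,j!}.
\end{equation}
Since $\partial_\omega=m(Y-\partial_\theta)$, it is equivalent to the usual norm, with constants depending only on $s$ and $m$. We show that this norm is itself a Lyapunov functional.

Twisting the gradient is an idea of Talay \cite{Ta} and Villani \cite{Vi}, and first-order functionals built on a field like $Y$ are used by Monmarch\'e \cite{Mo1}, \cite[Example 3]{Mo2}. At higher order, Mouhot and Neumann \cite{MN} and Zhang \cite{Zh} add mixed terms whose coefficients are adjusted order by order. The point here is that the Taylor coefficients $u_{ij}$ require no adjustment. Large data are handled through the bound $|z|\le\min\{1,\|f\|_{L^2}\}$, an observation of \cite{CHXZ} which we reprove.

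Define the orthogonal projection
\[
\Pi u:=\phi\int_{\T\times\R}\phi u\,d\theta d\omega .
\]
Where $g>0$, the normalization in \eqref{eq:ini} means that $\Pi f^{in}=0$. Where $g=0$, the density $F^{in}$ does not determine $f^{in}$, and we impose the same condition. As $\Pi f$ is conserved, decay is impossible without it. Our result is the following.

\begin{theorem}\label{T}
Let $s\ge1$ be an integer, let $g$ be any probability density, and assume that
\begin{equation}\label{eq:new}
\sigma\ge10^4\max\Big\{m\kappa^2,\frac1m\Big\},\qquad\text{that is,}\quad \eps,\delta\le10^{-2}.
\end{equation}
Let $f^{in}\in\cH^s$ satisfy $M+\sqrt Mf^{in}\ge0$ and $\Pi f^{in}=0$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:f} has a unique solution $f\in\cC([0,\infty);\cH^s)$, and
\begin{equation}\label{eq:decay}
M+\sqrt Mf\ge0,\qquad \|f(t)\|_s\le e^{-t/(16m)}\|f^{in}\|_s\quad(t\ge0).
\end{equation}
\item[(ii)] If, in addition, $\sqrt g\in H^s(\R)$ and $f^{in}$ belongs to the isotropic space $H^s=H^s(\T\times\R^2)$, then $f\in\cC([0,\infty);H^s)$ and
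\[
\|f(t)\|_{H^s}\le Ce^{-t/(16m)}\|f^{in}\|_{H^s},\qquad C=C(s,m,\|\sqrt g\|_{H^s}).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{R}
Part (i) is the theorem of \cite{CHXZ}, with \eqref{eq:old} weakened to \eqref{eq:new}. The statement printed there needs two clarifications. Both agree with the estimates derived in \cite{CHXZ} and with the way the result is quoted in \cite{FK}. Appendix \ref{app:B} shows that the statement is false without either of them.
\begin{itemize}
\item[(a)] The prefactor $1$ must refer to an equivalent norm. In the usual norm, \eqref{eq:decay} holds with a prefactor $C(s,m)$, as in the final inequality of \cite[Section 5]{CHXZ}.
\item[(b)] The space is written $H^s(\T\times\R^2)$ in \cite{CHXZ}, but the energy there contains only derivatives in $\theta$ and $\omega$, so the space is $\cH^s$. Derivatives in $\nu$ do not propagate for general $g$. Part (ii) is a supplement which covers them for regular $g$.
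\end{itemize}
\end{remark}

Section \ref{sec:2} collects the algebraic identities, and Section \ref{sec:3} proves the coercivity of $L$. Section \ref{sec:4} constructs the solution, and Section \ref{sec:5} completes the proof of part (i). Section \ref{sec:6} is a summary. Part (ii) is proved in Appendix \ref{app:A}. We use no result of \cite{CHXZ} and no hypocoercivity theorem.

\medskip
\noindent\textbf{Notation}: We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the real space $L^2=L^2(\T\times\R^2)$. The inner product of \eqref{eq:norm} is $\langle\cdot,\cdot\rangle_s$. Unmarked sums run over $i+j\le s$, and $u_{ij}:=0$ if an index is negative. The Schwartz class on $\T\times\R^2$ is $\sS$; it is dense in every $\cH^s$. Equations are understood in the sense of distributions, and \eqref{eq:new} is assumed throughout.

\section{Preliminaries}\label{sec:2}

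Multiplied by $m$, equation \eqref{eq:F} reads
\[
m(\partial_t+\omega\partial_\theta)F=\partial_v(\partial_vF+vF-\eps S_zF).
\]
We have $(\partial_v+v)(\sqrt Mu)=\sqrt MAu$ and $\partial_v(\sqrt Mu)=-\sqrt MA^*u$. Hence the substitution $F=\sqrt Mh$ leads to
\begin{equation}\label{eq:h}
m\partial_th+Lh=\eps A^*(S_zh).
\end{equation}
Since $L\sqrt M=0$ and $\int e^{\ii\theta}M=0$, this is \eqref{eq:f} for $h=\sqrt M+f$. The transport term is antisymmetric, so
\begin{equation}\label{eq:L2}
\langle Lu,u\rangle=\|Au\|^2\qquad(u\in\sS).
\end{equation}

\begin{lemma}\label{L:Pi}
The projection $\Pi$ preserves $\sS$, and $L\Pi=\Pi L=\Pi A^*=0$. Moreover:
\begin{itemize}
\item[(i)] $\|u\|^2\le\|Au\|^2+\|\partial_\theta u\|^2$ for $u\in\sS$ with $\Pi u=0$;
\item[(ii)] $\|\Pi u\|_s\le2\|u\|$ for $u\in L^2$. In particular, $\|\sqrt M\|_s\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions follow from the definition of $\Pi$ and from $A\phi=\partial_\theta\phi=0$.

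(i) Fix $\nu$. The products of $e^{\ii k\theta}$ with the Hermite functions $(A^*)^n\phi$ form an orthogonal eigenbasis of $A^*A-\partial_\theta^2$, with eigenvalues $n+k^2$. These are at least $1$, except on $\phi$. Now integrate in $\nu$.

(ii) We have $(\Pi u)_{ij}=0$ for $i\ge1$, and $Y^j\phi=\delta^j\partial_v^j\phi$. By Plancherel's theorem, $\int|\partial_v^j\phi|^2d\theta d\omega=4^{-j}(2j-1)!!\le j!$. Thus $\|(\Pi u)_{0j}\|\le\delta^j\|\Pi u\|$, and we sum over $j$. Finally, $\Pi\sqrt M=\sqrt M$ and $\|\sqrt M\|=1$.
\end{proof}

\begin{lemma}\label{L:comm}
For $u\in\sS$ and $z\in\mathbb C$, we have
\begin{align}
(A^*u)_{ij}&=A^*u_{ij}+\frac\delta2u_{i,j-1},\label{eq:cA}\\
(Lu)_{ij}&=(L+j)u_{ij}+\delta A^*u_{i,j-1}+\frac{\delta^2}4u_{i,j-2},\label{eq:cL}\\
\|S_zu\|_s&\le e^2|z|\,\|u\|_s.\label{eq:cS}
\end{align}
\end{lemma}

\begin{proof}
The field $\partial_\theta$ commutes with $Y$, $A$, $A^*$ and $L$. From $Yv=\delta$ we get $[Y,A]=[Y,A^*]=\delta/2$, and this gives \eqref{eq:cA}. Next, $Y(m\omega)=1$ and $Y=\partial_\theta+\frac\delta2(A-A^*)$, so
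\[
[Y,L]=\partial_\theta+\frac\delta2(A+A^*)=Y+\delta A^*,\qquad [Y,[Y,L]]=\frac{\delta^2}2 .
\]
Therefore
\[
Y^jL=LY^j+j(Y+\delta A^*)Y^{j-1}+\binom j2\frac{\delta^2}2Y^{j-2},
\]
which gives \eqref{eq:cL}. Finally, Leibniz' rule reads $(S_zu)_{ij}=\sum_{k\le i,\,l\le j}(S_z)_{kl}\,u_{i-k,j-l}$, where $|(S_z)_{kl}|\le|z|/(k!\,l!)$. Minkowski's inequality yields \eqref{eq:cS}.
\end{proof}

\section{Coercivity of $L$ in the twisted norm}\label{sec:3}

In view of \eqref{eq:L2} and \eqref{eq:cL}, we define the dissipation $\cD(u)\ge0$ by
\[
\cD(u)^2:=\sum\big(\|Au_{ij}\|^2+j\|u_{ij}\|^2\big).
\]
It controls the whole norm.

\begin{lemma}\label{L:D}
If $s\ge1$, $u\in\sS$ and $\Pi u=0$, then $\|u\|_s\le2\cD(u)$.
\end{lemma}

\begin{proof}
Let $w\in\sS$. Since $Y-\delta A=\partial_\theta-\delta v/2$ and $\langle vw,\partial_\theta w\rangle=0$, we have $\|\partial_\theta w\|^2=\langle Yw-\delta Aw,\partial_\theta w\rangle$. Hence
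\[
\|\partial_\theta w\|^2\le(1+\delta^2)\big(\|Yw\|^2+\|Aw\|^2\big).
\]
Take $w=u_{i-1,0}$, for which $\partial_\theta w=i\,u_{i0}$ and $Yw=u_{i-1,1}$. Summing over $i$, we get
\[
\sum_{i=1}^s\|u_{i0}\|^2\le(1+\delta^2)\cD(u)^2 .
\]
By Lemma \ref{L:Pi}(i), the remaining terms satisfy
\[
\|u\|^2+\sum_{i+j\le s,\ j\ge1}\|u_{ij}\|^2\le\|u_{10}\|^2+\cD(u)^2\le(2+\delta^2)\cD(u)^2 .
\]
Add the last two inequalities and use $3+2\delta^2\le4$.
\end{proof}

\begin{proposition}\label{P:coer}
If $s\ge1$, $u,h\in\sS$, $\Pi u=0$ and $z\in\mathbb C$, then
\[
\langle Lu,u\rangle_s\ge\frac34\cD(u)^2,\qquad \langle A^*(S_zh),u\rangle_s\le8|z|\,\|h\|_s\,\cD(u).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:L2}, \eqref{eq:cL}, the Cauchy-Schwarz inequality and Lemma \ref{L:D},
\[
\langle Lu,u\rangle_s=\cD(u)^2+\delta\sum\langle u_{i,j-1},Au_{ij}\rangle+\frac{\delta^2}4\sum\langle u_{i,j-2},u_{ij}\rangle
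\ge(1-2\delta-\delta^2)\cD(u)^2 .
\]
Likewise, for $p=S_zh$, identity \eqref{eq:cA} gives
\[
\langle A^*p,u\rangle_s=\sum\langle p_{ij},Au_{ij}\rangle+\frac\delta2\sum\langle p_{i,j-1},u_{ij}\rangle\le(1+\delta)\|p\|_s\,\cD(u).
\]
We conclude by \eqref{eq:cS} and $(1+\delta)e^2\le8$.
\end{proof}

\section{Global-in-time solvability}\label{sec:4}

The nonlinearity enters only through the number $z(t)$. As usual for McKean-Vlasov equations \cite{Sz}, we first prescribe it and then find a fixed point. This section does not use \eqref{eq:new}.

\subsection{Linear equation with a prescribed order parameter}

\begin{lemma}\label{L:lin}
Let $z\in\cC([0,T];\mathbb C)$ and $h^{in}\in L^2$. Then \eqref{eq:h} has a solution $h_z\in\cC([0,T];L^2)$ with $h_z(0)=h^{in}$. It is unique even in $\cC([0,T];\sS')$, and it has the following properties.
\begin{itemize}
\item[(i)] If $h^{in}\in\sS$, then $h_z\in\cC^1([0,T];\sS)$.
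\item[(ii)] We have $\Pi h_z(t)=\Pi h^{in}$. The map $h^{in}\mapsto h_z(t)$ preserves non-negativity and commutes with multiplication by bounded measurable functions of $\nu$.
\item[(iii)] If $z,\tilde z$ are continuous and $|z|,|\tilde z|\le K$, then, with $C=C(K,T,m,\eps)$,
\[
\|h_z(t)\|\le C\|h^{in}\|,\qquad \|h_z(t)-h_{\tilde z}(t)\|^2\le C\|h^{in}\|^2\int_0^t|z-\tilde z|^2d\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
$\bullet$ (Schwartz data): In the coordinates $y=(\theta,v,\nu)$, equation \eqref{eq:h} is
\[
\partial_th=\frac1m\partial_v^2h+b\cdot\nabla_yh-Wh,\qquad b:=-\Big(\omega,\frac{\eps S_z}m,0\Big),\quad W:=\frac{v^2-2-2\eps S_zv}{4m}.
\]
The coefficients and their $y$-derivatives are continuous and grow at most polynomially. The derivatives of $b$ of positive order are bounded, and $W$ is bounded below. Under these conditions, the Feynman-Kac formula \cite[Chapter 2, Section 9]{Kr} states that, for $h^{in}\in\sS$, a classical solution is
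\[
h(t,y)=\mathbb E\Big[h^{in}(y_t)\,e^{-\int_0^tW(t-\tau,y_\tau)d\tau}\Big],
\]
where $y_0=y$ and $dy_\tau=b(t-\tau,y_\tau)d\tau+(0,\sqrt{2/m},0)\,dB_\tau$.

The noise is additive, so the derivatives of positive order of $y\mapsto y_\tau$ solve linear ODEs and have deterministic bounds. Put $\rho(y):=1+|v|+|\nu|$. The last two components of $b$ are bounded, so $\rho(y_\tau)/\rho(y)$ and its inverse are at most $C(1+\sup_{[0,T]}|B|)$. This random variable has moments of all orders. Differentiating under the expectation, we see that $h(t)$ is bounded in $\sS$ on $[0,T]$. The equation then gives (i).

\smallskip
$\bullet$ ($L^2$ data): If $w,p$ are $\sS$-valued and $m\partial_tw+Lw=\eps A^*p$, then
\begin{equation}\label{eq:en0}
\frac m2\frac d{dt}\|w\|^2=-\|Aw\|^2+\eps\langle p,Aw\rangle\le\frac{\eps^2}4\|p\|^2 .
\end{equation}
Apply this first to $w=h_z$ with $p=S_zh_z$, and then to $w=h_z-h_{\tilde z}$ with $p=S_zw+S_{z-\tilde z}h_{\tilde z}$. Gronwall's lemma gives (iii) for Schwartz data. For such data and for multipliers in $\cC_c^\infty(\R)$, property (ii) follows from $\Pi L=\Pi A^*=0$ and the formula for $h$. By density and dominated convergence, existence, (ii) and (iii) extend to the general case.

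\smallskip
$\bullet$ (Uniqueness): Since $\operatorname{div}_yb=0$, the time-reversed adjoint equation has the same form, with $-b$ in place of $b$. By the first step, the adjoint equation has a solution $\psi\in\cC^1([0,t];\sS)$ with any prescribed value $\psi(t)\in\sS$. The pairing of $\psi$ with any solution $h\in\cC([0,T];\sS')$ is constant in time. Thus $h(0)=0$ forces $h(t)=0$.
\end{proof}

\subsection{Nonlinear equation}

\begin{proposition}\label{P:ex}
Let $f^{in}\in L^2$ satisfy $M+\sqrt Mf^{in}\ge0$ and $\Pi f^{in}=0$. Then \eqref{eq:f} has a unique solution $f\in\cC([0,\infty);L^2)$. It satisfies $M+\sqrt Mf\ge0$ and
\begin{equation}\label{eq:z}
|z(t)|\le\min\{1,\|f(t)\|\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T>0$, let $h^{in}=\sqrt M+f^{in}$, and define $\Phi(z)(t):=\int e^{\ii\theta}\sqrt Mh_z(t)$. Solutions of \eqref{eq:f} on $[0,T]$ correspond to fixed points of $\Phi$ through $f=h_z-\sqrt M$.

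Lemma \ref{L:lin}(ii), applied to $\mathbf 1_{\{g>0\}}h^{in}\ge0$, shows that $\sqrt Mh_z\ge0$. It also gives $\int\sqrt Mh_z=\langle\sqrt M,\Pi h^{in}\rangle=1$. Hence $|\Phi(z)|\le1$ for every $z$. On the closed unit ball of $\cC([0,T];\mathbb C)$, Lemma \ref{L:lin}(iii) yields
\[
|\Phi(z)(t)-\Phi(\tilde z)(t)|^2\le C\int_0^t|z-\tilde z|^2d\tau .
\]
So $\Phi^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/2}$ on this ball, and $\Phi$ has exactly one fixed point. As $T$ is arbitrary, the solution is global. Finally, $|z|\le\|\sqrt M\|\,\|f\|=\|f\|$.
\end{proof}

\section{Energy estimate: Proof of Theorem \ref{T}(i)}\label{sec:5}

\begin{lemma}\label{L:en}
Let $s\ge1$, $z\in\cC([0,T];\mathbb C)$ and $h^{in}\in\cH^s$. Then $h=h_z$ belongs to $\cC([0,T];\cH^s)$, and $u:=h-\Pi h^{in}$ satisfies
\begin{equation}\label{eq:en}
e^{t/(4m)}\|u(t)\|_s^2\le\|u(0)\|_s^2+\frac{128\eps^2}m\int_0^te^{\tau/(4m)}|z(\tau)|^2\|h(\tau)\|_s^2\,d\tau .
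\end{equation}
\end{lemma}

\begin{proof}
First let $h^{in}\in\sS$. Then $u\in\cC^1([0,T];\sS)$, $\Pi u=0$ and $m\partial_tu+Lu=\eps A^*(S_zh)$. By Proposition \ref{P:coer},
\[
m\frac d{dt}\|u\|_s^2\le-\frac32\cD(u)^2+16\eps|z|\,\|h\|_s\,\cD(u)\le-\cD(u)^2+128\eps^2|z|^2\|h\|_s^2 .
\]
Since $\cD(u)^2\ge\frac14\|u\|_s^2$ by Lemma \ref{L:D}, we obtain \eqref{eq:en}.

Lemma \ref{L:Pi}(ii) gives $\|h-u\|_s\le2\|h^{in}\|$. Hence \eqref{eq:en} and Gronwall's lemma yield $\sup_{[0,T]}\|h\|_s\le C\|h^{in}\|_s$, with $C$ independent of $h^{in}$. The map $h^{in}\mapsto h$ is linear, so both assertions extend to $\cH^s$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}(i)]
Proposition \ref{P:ex} gives existence, uniqueness and non-negativity. Apply Lemma \ref{L:en} to $h=\sqrt M+f$, for which $u=f$. It shows that $f\in\cC([0,\infty);\cH^s)$. By Lemma \ref{L:Pi}(ii) and the two bounds in \eqref{eq:z},
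\[
|z|\,\|h\|_s\le2|z|+|z|\,\|f\|_s\le3\|f\|_s .
\]
Since $9\cdot128\,\eps^2\le\frac18$, the function $E(t):=e^{t/(4m)}\|f(t)\|_s^2$ satisfies
\[
E(t)\le E(0)+\frac1{8m}\int_0^tE(\tau)\,d\tau .
\]
Thus $E(t)\le e^{t/(8m)}E(0)$, which is \eqref{eq:decay}.
\end{proof}

\section{Conclusion}\label{sec:6}

Under strong noise, the Sobolev norm built on $\partial_\theta$ and $\partial_\theta+m^{-1}\partial_\omega$ decreases exponentially along every solution with non-negative, normalized density. The commutator \eqref{eq:key} and the Poincar\'e inequality give coercivity at all orders at once, and the bound \eqref{eq:z} makes the coupling a small perturbation for data of any size. We have not tried to optimize the constants $10^4$ and $1/16$, and the method does not locate the critical coupling.

\appendix

\section{Derivatives in $\nu$: Proof of Theorem \ref{T}(ii)}\label{app:A}

Let $z$ be the order parameter of the solution $f$, and let $U(t,\tau)$ be the solution operator of the linear equation \eqref{eq:h} from time $\tau$ to time $t$. On each $\cH^k$, it is locally bounded in $(t,\tau)$. It is also strongly continuous, since this is true for Schwartz data.

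\smallskip
\noindent$\bullet$ (Decay of $U$): We claim that, with an absolute constant $C$,
\begin{equation}\label{eq:U}
\|U(t,\tau)w_0\|_k\le Ce^{-(t-\tau)/(10m)}\|w_0\|_k\qquad\text{if }\Pi w_0=0,\ k\ge0 .
\end{equation}
Only $|z|\le1$ will be used, so we may take $\tau=0$. For $k\ge1$, apply \eqref{eq:en} with $h=u$ and note that $\frac14-128\eps^2\ge\frac15$.

For $k=0$, let $w_0\in\sS$ and $w(t)=U(t,0)w_0$. The identity in \eqref{eq:en0} gives
\begin{equation}\label{eq:short}
\sup_{[0,m]}\|w\|^2+\frac1m\int_0^m\|Aw\|^2dt\le C\|w_0\|^2 .
\end{equation}
By the case $k=1$, it suffices to prove that $\|w(m)\|_1\le C\|w_0\|$. We use time-dependent coefficients, in the spirit of \cite{GW,He}. Let $\beta(x)=x^2$ or $\beta(x)=x^3$, and set $q:=(\beta\partial_\theta+\delta\beta'A)w$, with $\beta$ and its derivatives evaluated at $t/m$. From $[A,A^*]=1$ and $[\delta A,L]=\delta A+\partial_\theta$, we find
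\[
m\partial_tq+Lq=\delta(\beta''-\beta')Aw+\eps\delta\beta'S_zw+\eps A^*\big(S_zq+\beta w\,\partial_\theta S_z\big),\qquad q(0)=0 .
\]
Testing with $q$ gives $m\frac d{dt}\|q\|^2\le C(\|q\|^2+\|w\|^2+\|Aw\|^2)$ on $[0,m]$. By \eqref{eq:short}, $\|q(m)\|\le C\|w_0\|$. The two choices of $\beta$ thus bound $(\partial_\theta+2\delta A)w(m)$ and $(\partial_\theta+3\delta A)w(m)$, and hence $\partial_\theta w(m)$ and $\delta Aw(m)$. Since $Y=\partial_\theta+\delta\partial_v$ and $\|\partial_vw\|^2\le\|Aw\|^2+\frac12\|w\|^2$, the claim follows.

\smallskip
\noindent$\bullet$ (Duhamel's formula): The field $Z:=\partial_\omega+\partial_\nu$ annihilates $v$. It commutes with $A$, $A^*$, $S_z$ and $\Pi$, and $[Z,L]=m\partial_\theta$. For $1\le l\le s$, the distribution $Z^lf$ therefore solves \eqref{eq:h} with the additional source
\[
R_l:=\eps S_zv\phi\,\partial_\nu^l\sqrt g-lm\,\partial_\theta Z^{l-1}f,\qquad \Pi R_l=0 .
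\]
Suppose that $Z^{l-1}f$ is continuous in $\cH^{s-l+1}$, with norm at most $Ce^{-t/(16m)}\|f^{in}\|_{H^s}$. For $l=1$, this is part (i). By \eqref{eq:z}, the source $R_l$ has the same two properties in $\cH^{s-l}$. Uniqueness in $\cC([0,T];\sS')$ gives
\[
Z^lf(t)=U(t,0)Z^lf^{in}+\frac1m\int_0^tU(t,\tau)R_l(\tau)\,d\tau .
\]
By \eqref{eq:U} and $\frac1{10}>\frac1{16}$, the function $Z^lf$ has both properties in $\cH^{s-l}$. They therefore hold for all $l\le s$. This proves part (ii), because $\sum_{l=0}^s\|Z^lu\|_{s-l}$ is an equivalent norm on $H^s(\T\times\R^2)$. \qed

\section{Examples for Remark \ref{R}}\label{app:B}

\noindent$\bullet$ (The usual norm can increase): Let $g$ be Gaussian and $f^{in}=\sqrt M\cos(2\theta-av)$ with $a\in\R$. This datum satisfies the hypotheses of Theorem \ref{T}. The solution of \eqref{eq:h} with $z=0$ and datum $\sqrt M+f^{in}$ is $\pi$-periodic in $\theta$. Hence $\Phi(0)=0$, and $m\partial_tf+Lf=0$. If $(\cdot,\cdot)$ is the usual inner product of either $\cH^1$ or $H^1(\T\times\R^2)$, then
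\[
\frac12\frac d{dt}(f,f)=-\langle\partial_\theta f,\partial_\omega f\rangle-\frac1m(A^*Af,f).
\]
At $t=0$, the first term on the right equals $a\sqrt{m/\sigma}$. The second is smooth in $a$ and vanishes at $a=0$. It is even in $a$, by the reflection $\theta\mapsto-\theta$, so it is $O(a^2)$. For small $a>0$ the usual norm thus increases initially, whatever $m$, $\kappa$ and $\sigma$ are.

\smallskip
\noindent$\bullet$ (Regularity in $\nu$ can be lost): Let $\kappa>0$, $g=\mathbf 1_{[0,1]}$ and $f^{in}=\chi(\nu)\phi\cos\theta$, where $\chi\in\cC_c^\infty((\frac12,1))$ is not zero and $0\le\chi\le1$. Then $f^{in}\in\sS$ satisfies the hypotheses of Theorem \ref{T}(i), and $z(0)=\frac12\int\chi>0$.

Keep the order parameter $z$ of this solution. Let $\tilde h$ solve \eqref{eq:h} with a Schwartz datum equal to $\phi$ for $|\nu|<\frac12$. By Lemma \ref{L:lin}, $\tilde h$ is smooth in $(\theta,\omega,\nu)$, and in that strip
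\[
f=\mathbf 1_{\{\nu>0\}}(\tilde h-\phi),\qquad m\partial_t\tilde h\big|_{t=0}=-\eps z(0)\,v\phi\sin\theta .
\]
For small $t>0$, the function $f(t)$ therefore jumps across $\nu=0$ and does not belong to $H^1(\T\times\R^2)$.

\end{document}
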